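\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{prop}
\newcommand{\V}{\mathcal V}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}\newcommand{\Y}{\mathfrak Y}
\newcommand{\ZZ}{\mathfrak Z}\newcommand{\PP}{\mathfrak P}
\newcommand{\Q}{\mathbb Q}\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\widehat{\mathbb G}_{\mathrm m}}
\newcommand{\Af}{\widehat{\mathbb A}}\newcommand{\Pj}{\widehat{\mathbb P}}
\newcommand{\hd}{{}^\dagger}\newcommand{\RG}{\mathbb R\underline\Gamma^\dagger}
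\newcommand{\LD}{\underrightarrow{LD}}\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}\newcommand{\bw}{\mathbf w}
\newcommand{\Spf}{\operatorname{Spf}}

\begin{document}
\title{Overcoherence implies holonomicity\\ exactly when the residue field is uncountable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\V$ be a complete discrete valuation ring of mixed characteristic with perfect residue field $k$, and let $\X$ be a smooth formal $\V$-scheme. Without any Frobenius structure, we characterise the holonomic complexes of $\D^\dagger_{\X,\Q}$-modules by a condition on their fibres. In particular, if $k$ is uncountable, a coherent complex with finite-dimensional fibres at the closed points is holonomic. If $k$ is finite or countable, we construct on a formal torus of dimension $4$ a module which is overcoherent, and even overholonomic, but not holonomic. So the base change hypothesis in Caro's theorem ``overcoherence implies holonomicity'' can be removed if and only if $k$ is uncountable.
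\end{abstract}

\tableofcontents

\section*{Introduction}

Berthelot's theory of arithmetic $\D$-modules \cite{Be1,Be2,Be3} has several finiteness conditions, and we compare them here in the absence of a Frobenius structure. Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$. Let $\X$ be a smooth formal $\V$-scheme and $T$ a divisor of its special fibre $X$. A coherent $\D^\dagger_\X(\hd T)_\Q$-module is \emph{holonomic} if its dual is concentrated in degree $0$ \cite{V1,C3}. It is \emph{overcoherent in $\X$} if it stays coherent after localisation outside any divisor, and \emph{overcoherent} if its smooth inverse images have this property too \cite{C1}. \emph{Overholonomicity} \cite{C2} also requires stability under duality.

Caro proved that a module which is overcoherent in $\X$ \emph{after every base change $\V\to\V'$} is holonomic \cite[3.3.5]{C4}. For overcoherent modules with a Frobenius structure no base change is needed \cite{CT}. Without one, the base change hypothesis has been kept in later work \cite{C6,C7}. We determine what is really needed.

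To each point $x$ of the scheme $X$, closed or not, we attach a condition called \emph{bounded rank at $x$} (\ref{def-br}). It holds whenever the extraordinary fibre at $x$ is finite-dimensional. Our first result (\ref{thmA}, \ref{corA}) is the following.

\begin{itemize}
\item[(A)] \emph{A coherent complex of $\D^\dagger_\X(\hd T)_\Q$-modules is holonomic if and only if it has bounded rank at every point of $X\setminus T$. If $k$ is uncountable, the closed points suffice; in particular, finite-dimensional fibres at the closed points then imply holonomicity.}
\end{itemize}

Thus no condition along divisors is required. For arbitrary $k$, it is enough to have finite-dimensional fibres at the closed points after one base change of residual transcendence degree $\dim X$. It also follows that an inverse image or a localisation of a holonomic complex is holonomic as soon as it is coherent (\ref{corB}).

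There remains the question whether overcoherence implies holonomicity with no further hypothesis. The answer is no (\ref{thmB}).

\begin{itemize}
\item[(B)] \emph{If $k$ is finite or countable, there is a nonzero overholonomic, hence overcoherent, module $\N$ on $\Gm^4$ whose dual is concentrated in degree $-2$. Its local cohomology along every proper closed subset is zero.}
\end{itemize}

Over such a field, then, neither overcoherence nor overholonomicity is stable under base change. Moreover $\N$ is not an isocrystal on any dense open subset. So the d\'evissage of overcoherent complexes into isocrystals, as recalled for instance in \cite[\S1.3]{C6}, needs an additional hypothesis when $k$ is countable, such as stability under base change or a Frobenius structure. We do not know whether $4$ is the least dimension of a counterexample, nor whether there is one on a proper formal scheme.

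Let us indicate what is borrowed. In (A), we follow \cite{C3,C4} in passing to the quotient by the largest holonomic submodule and in using generic freeness at each level. The proof in \cite{C4} uses the base change to make $k$ algebraically closed and uncountable, and a Baire argument appears in \cite[3.3.4]{C4}. The new point is that holonomic modules have bounded rank, although their fibres may be infinite-dimensional. It is proved by a count in the spirit of Bernstein's proof that localisation preserves holonomicity. In (B), the construction imitates Dwork's unit root line for a family of elliptic curves, with a ``Hasse invariant'' that changes at each step. The use of alterations follows Berthelot's proof of the coherence of $\OO_\X(\hd T)_\Q$. One may view (B) as a failure of the Nullstellensatz; see \cite{Gl} for such a failure in a different setting.

The paper has three parts. The first contains an Artin--Rees lemma and studies modules that vanish on large tubes around a divisor. The second proves (A). The third constructs $\N$ and proves (B).

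\section*{Notations}

We write $K$ for the fraction field of $\V$ and $\pi$ for a uniformiser, and we set $|p|=1/p$. Formal schemes are smooth, separated and quasi-compact. Roman capitals denote their special fibres.

If $\X=\Spf A$ has coordinates, we put $D_m=\Gamma(\X,\widehat\D^{(m)}_\X)$. This ring has topological basis $\partial^{\langle\alpha\rangle}=\lfloor\alpha/p^m\rfloor!\,\partial^{[\alpha]}$ over $A$. It is noetherian of finite homological dimension, and $D_{m,\Q}\to D_{m+1,\Q}$ is flat \cite{Be1,Be2}. A coherent $\D^\dagger_{\X,\Q}$-module $\E$ comes from a finite $D_{m_0,\Q}$-module $E_{m_0}$, and we put $E_m=D_{m,\Q}\otimes E_{m_0}$. A \emph{lattice} $E_m^\circ$ is a finite $D_m$-submodule spanning $E_m$. We choose lattices compatibly with the transition maps. We use the following standard facts.

\begin{itemize}
\item[(S1)] Coherent complexes form a full subcategory of Berthelot's category $\LD=\LD^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat\D_\X^{(\bullet)})$ of inductive systems $(\E^{(m)})_m$, and likewise with a divisor. A module is represented by its system of lattices. The functors $f^!$, $f_+$, $\RG_Z$, $(\hd Z)$ are always computed in $\LD$. The functor $f^!$ depends only on $f$ modulo $\pi$ and commutes with local cohomology, and the projection formula holds. For a closed immersion $u:\ZZ\to\X$ we have $u_+u^!=\RG_Z$. The functors $u_+$, $u^!$ identify coherent complexes on $\ZZ$ with those on $\X$ supported on $Z$ (Berthelot--Kashiwara). See \cite{Be3,C1,C5}.

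\item[(S2)] If $\E$ is coherent and $\D^\dagger_\X(\hd T)_\Q\otimes\E$ has $\D^\dagger_{\X,\Q}$-coherent cohomology, then $(\hd T)\E$ is coherent in $\LD$ \cite[\S3]{C5}.

\item[(S3)] A coherent module is holonomic if and only if, locally, the characteristic variety of $E_m^\circ/\pi$ has dimension at most $\dim X$ for some $m$, or equivalently for all large $m$ \cite[\S\S1--2]{C3}. A coherent module $\E$ has a largest holonomic submodule $\E^{\rm hol}$, whose formation is local, and $(\E/\E^{\rm hol})^{\rm hol}=0$ \cite[3.1.6, 3.1.9]{C4}. A complex is holonomic if its cohomology modules are.

\item[(S4)] On coherent complexes, the dual $\DD$ commutes with proper direct images \cite{V2}, with Frobenius inverse images \cite{V1}, and up to shift with smooth inverse images \cite{Ab}.
\end{itemize}

\section{Differential operators of fixed level on tubes}

In this part $\X=\Spf A$ has coordinates and relative dimension $d$.

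\subsection{An Artin--Rees lemma}

\begin{lemm}\label{rees}
Let $g_1,\dots,g_r$ be $p^{m+1}$-th powers in $A$, and let $J=pD_m+\sum g_iD_m$. Then $J$ is a two-sided ideal and the ring $D_m[g_1/p,\dots,g_r/p]$ is noetherian. If $N\subset L$ are finite $D_m$-modules, there is $c$ such that $p^c(N\cap J^nL)\subset J^nN$ for all $n$.
\end{lemm}

\begin{proof}
We have $[g_i,D_m]\subset pD_m$, so $J$ is two-sided. The Rees ring $\bigoplus J^nu^n$ is obtained from $D_m[pu]$ by adjoining the $g_iu$ one at a time. Each step gives a quotient of a differential polynomial ring over the preceding ring, so the Rees ring is noetherian. The ring $D_m[g_1/p,\dots,g_r/p]$ is its image under $u\mapsto1/p$. Finally $\bigoplus(N\cap J^nL)u^n$ is finitely generated, whence $N\cap J^nL\subset J^{n-c}N$ for some $c$.
\end{proof}

\subsection{Very clean modules}

\begin{vide}\label{tubes}
Let $f\in A$ define a divisor $T$ of $X$, and put $\rho_l=|p|^{1/p^{l+1}}$. Let $a\le b$ belong to $\{0,1\}\cup\{\rho_l:l\ge m\}$, with $b\neq0$. The affinoid $V=\{a\le|f|\le b\}\subset\X_K$ contains the open polydisc of radius $\rho_m$ around each of its points. By Cauchy's inequalities, the $\partial^{\langle\alpha\rangle}$ have norm at most $p^d$ on $\OO(V)$. We therefore have a Banach ring
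\[D_m[a,b]=\Big\{\sum u_\alpha\partial^{\langle\alpha\rangle}:u_\alpha\in\OO(V),\ u_\alpha\to0\Big\}.\]
Here $D_m[0,1]=D_{m,\Q}$, and $D_m[\rho_l,1]$ is Berthelot's noetherian ring $\Gamma(\X,\widehat{\mathcal B}^{(l)}(T)\widehat\otimes\widehat\D^{(m)})_\Q$. For $a\le b\le c$, Tate's acyclicity theorem gives an exact sequence
\[0\to D_m[a,c]\to D_m[a,b]\oplus D_m[b,c]\to D_m[b,b]\to0.\]
Call a complex \emph{perfect} if it is bounded with finite projective terms. An acyclic perfect complex is contractible, so it stays acyclic after any extension of scalars. Hence, for $L$ perfect over $D_m[a,c]$,
\begin{equation}\label{tate}
D_m[a,b]\otimes L\text{ acyclic}\ \Longrightarrow\ L\to D_m[b,c]\otimes L\text{ is a quasi-isomorphism.}
\end{equation}
Apply this on all affine open subsets and pass to the limit over $m$. For $L$ perfect over $D_{m_0,\Q}$ we get
\begin{equation}\label{loc}
D_m[0,\rho_m]\otimes L\text{ acyclic for all large }m\ \Longrightarrow\ \D^\dagger_{\X,\Q}\otimes L\simeq\D^\dagger_\X(\hd T)_\Q\otimes L.
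\end{equation}
The same holds for right modules.
\end{vide}

\begin{defi}
Let $l\ge m$ and $y=f^{p^{l+1}}/p$. A finite $D_{m,\Q}$-module $E$ with lattice $E^\circ$ is \emph{$l$-clean} if $\sum_{j\ge0}y^jE^\circ=E$. A coherent $\D^\dagger_{\X,\Q}$-module $\E$ is \emph{very clean along $f$} if, for every $c\geq0$, the module $E_m$ is $(m+c)$-clean for all large $m$.
\end{defi}

Since $[y,D_m]\subset D_m$, the sum $\sum y^jE^\circ$ is a $D_m[y]$-module. So $E$ is $l$-clean if and only if a set of generators of $E^\circ$ lies in $p\sum y^jE^\circ$.

This criterion shows that very cleanness is preserved by inverse image under a projection $\X\times\Af^e\to\X$, and under a lifting of a power of the relative Frobenius. Indeed, in both cases the inverse images of the $E_m^\circ$ are lattices for the inverse image of $\E$, generated by the images of the $E_m^\circ$. In the second case the level is shifted by a constant, by Frobenius descent \cite{Be2}.

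\begin{lemm}\label{clean}
If $E$ is $l$-clean, then $D_m[0,\rho_l]\otimes^{\mathbb L}E=0$. If $\E$ is very clean along $f$, then $\RG_T\E=0$.
\end{lemm}

\begin{proof}
The ring $\Lambda=D_m[y]$ is noetherian by \ref{rees}. So its $p$-adic completion $\widehat\Lambda$ is flat over it, and $\widehat\Lambda\otimes_\Lambda-$ is the completion functor on finite modules \cite[3.2.3]{Be1}. The module $E=\Lambda E^\circ$ is finite and $p$-divisible. As $\Lambda_\Q=D_{m,\Q}$, we get $\widehat\Lambda_\Q\otimes^{\mathbb L}_{D_{m,\Q}}E=0$. Now $\Lambda=\sum y^jD_m$ is bounded in $D_m[0,\rho_l]$, so this ring is a $\widehat\Lambda_\Q$-algebra. This proves the first assertion. The second follows from \eqref{loc} and (S2).
\end{proof}

\subsection{Inverse images of very clean modules}

\begin{prop}\label{etale}
Let $g:\X'=\Spf A'\to\X$ be a morphism, where $\X'$ has coordinates. Suppose that $T'=g^{-1}(T)$ is a divisor and that $g$ is \'etale outside $T'$. If $\E$ is very clean along $f$, then $g^!\E$ is coherent and $\DD g^!\E\simeq g^!(\hd T)\DD\E$.
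\end{prop}

\begin{proof}
Primes denote the rings attached to $\X'$ and $g^*f$.

\emph{Step 1: comparison of the rings.} The Jacobian determinant $\Delta$ of $g$ divides some $f^a$ modulo $\pi$. So $|\Delta|\ge\rho_l^a$ where $|f|\ge\rho_l$, for $l$ large. By the formal inverse function theorem, $\partial^{[\alpha]}$ lifts to an operator $\sum_{|\beta|\le|\alpha|}u_{\alpha\beta}\partial'^{[\beta]}$ with $\Delta^{2|\alpha|}u_{\alpha\beta}\in A'$. Hence the level $m$ operator $\partial^{\langle\alpha\rangle}$ has a norm in $D'_{m+1}[\rho_l,1]$ whose logarithm to base $p$ is at most
\[|\alpha|\big(2ap^{-l-1}-p^{-m-1}\big)+O(\log(2+|\alpha|)).\]
Fix $c$ with $p^c>2a$. For large $m$ and $I\subset[\rho_{m+c},1]$ we obtain continuous ring homomorphisms $D_m[I]\to D'_{m+1}[I]$. Extend them linearly to the transfer bimodules. Up to a change of level, they are then inverse to the canonical maps from $D'_m[I]$ to these bimodules. So $g^!\D^\dagger_\X(\hd T)_\Q=\D^\dagger_{\X'}(\hd T')_\Q$ in $\LD$.

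Let $L$ be a perfect resolution of $E_{m_0}$. Fix a large $m_1$ and put $L'=D'_{m_1}[\rho_{m_1+c},1]\otimes L$. By \ref{clean}, $g^!\E=g^!(\hd T)\E$ is the coherent $\D^\dagger_{\X'}(\hd T')_\Q$-complex induced by $L'$. Since $E_{m-1}$ is $(m+c+1)$-clean, \ref{clean} also shows that
\begin{equation}\label{annulus}
D'_m[\rho_{m+c},\rho_{m+c+1}]\otimes L'\text{ is acyclic for all }m\ge m_1.
\end{equation}

\emph{Step 2: finiteness at level $m_1$.} Put $m=m_1$, $l=m+c$ and $y=f^{p^{l+1}}/p$. By \eqref{tate} and \eqref{annulus}, each cohomology module $H$ of $L'$ is finite over both $D'_m[\rho_l,1]$ and $D'_m[\rho_{l+1},1]$. The two topologies agree, by the open mapping theorem. The element $y^{-1}$ is topologically nilpotent in the second ring.

Let $H^\circ$ be a lattice of $H$ over $\widehat B^{(l)}(T')\widehat\otimes D'_m$. Modulo $p$ this ring is $\sum_jD'_my^{-j}$, and $y^{-j}H^\circ\subset pH^\circ$ for large $j$. So $H^\circ/p$, and therefore $H^\circ$, is finite over $D'_m$. The same inclusion shows that $H$ is $l$-clean.

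Consequently there is a quasi-isomorphism $F\to L'$ with $F$ perfect over $D'_{m,\Q}$ and $D'_m[0,\rho_l]\otimes F$ acyclic. By \eqref{tate}, the map $D'_m[\rho_l,1]\otimes F\to L'$ is a quasi-isomorphism, hence a homotopy equivalence.

\emph{Step 3: conclusion.} Suppose that $D'_m[0,\rho_{m+c}]\otimes F$ is acyclic for some $m\geq m_1$. By \eqref{tate} and \eqref{annulus}, so is $D'_m[0,\rho_{m+c+1}]\otimes F$, and hence so is $D'_{m+1}[0,\rho_{m+1+c}]\otimes F$. By induction, \eqref{loc} applies to $F$. Thus $\F=\D^\dagger_{\X',\Q}\otimes F$ satisfies $\F\simeq(\hd T')\F\simeq g^!\E$, using (S2).

The dual of a contractible complex is contractible, so \eqref{loc} applies to the dual of $F$ as well. Hence $\DD\F=(\hd T')\DD\F$ is the $\D^\dagger_{\X'}(\hd T')_\Q$-linear dual of $\D^\dagger_{\X'}(\hd T')_\Q\otimes L$. This is $g^!(\hd T)\DD\E$, because $g^*\omega_\X\to\omega_{\X'}$ becomes an isomorphism after localisation outside $T'$.
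\end{proof}

\section{Holonomicity is a condition on the fibres}

\subsection{Bounded rank at a point}

For $x\in X$, let $k_x$ be the perfect closure of $k(x)$ and let $\V_x=\V\otimes_{W(k)}W(k_x)$. Choose a lifting $i_x:\Spf\V_x\to\X$ of $x$. The \emph{fibre} $i_x^!\E$ is obtained by base change to $\V_x$, followed by extraordinary inverse image under the resulting section.

For a $\V_x$-module $H$, let $\mu(H)\le\infty$ be its least number of generators. Since $\V_x$ is a discrete valuation ring, $\mu$ does not increase on passing to a subquotient. It is subadditive in extensions.

\begin{defi}\label{def-br}
For $\E\in\LD$, put
\[H^j_{m,n}=H^j\big(\V_x/p^n\otimes^{\mathbb L}_{\OO_{\X,x}}\E_x^{(m)}\big).\]
We say that $\E$ has \emph{bounded rank at $x$ in degree $j$} if, for all $m$ and all $\theta>0$, there is $m'\ge m$ such that
\[\limsup_{n\to\infty}\ \mu\Big(p^{\lceil\theta n\rceil}\operatorname{Im}\big(H^j_{m,n}\to H^j_{m',n}\big)\Big)<\infty.\]
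It has \emph{bounded rank at $x$} if this holds for every $j$.
\end{defi}

\begin{lemm}\label{formal}
\begin{enumerate}
\item The condition depends only on $x$ and on the isomorphism class of $\E$ in $\LD$.
\item In a distinguished triangle $\E'\to\E\to\E''$, if $\E'$ and $\E''$ have bounded rank at $x$ in degree $j$, then so does $\E$.
\item Let $g:\X'\to\X$ be a morphism or a base change, and let $g(x')=x$. Then $\mathbb Lg^*\E$ has bounded rank at $x'$ in degree $j$ if and only if $\E$ has bounded rank at $x$ in degree $j$.
\end{enumerate}
\end{lemm}

\begin{proof}
If two systems are isomorphic in $\LD$, sufficiently long transition maps of either one factor through those of the other, after multiplication by a power of $p$ independent of $n$. Two liftings of $x$ give isomorphic systems for large $m$, by Taylor's formula \cite[\S2.1]{Be2}. This proves (1). In (3), the modules $H^j_{m,n}$ are extended along the faithfully flat local map $\V_x\to\V_{x'}$, which preserves $\mu$.

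For (2), choose $m'$ for $(\E'',m,\theta/3)$, and then $m''$ for $(\E',m',\theta/3)$. Put $a=\lceil\theta n/3\rceil$ and let $B$ be the image of $p^aH^j_{m,n}(\E)$ at level $m'$. Its image in $H^j_{m',n}(\E'')$ has boundedly many generators. The kernel of this map on $B$ comes from $H^j_{m',n}(\E')$. So the image of $p^aB$ at level $m''$ has boundedly many generators.
\end{proof}

\begin{prop}\label{finite}
If $\E$ is coherent and $i_x^!\E$ has finite-dimensional cohomology, then $\E$ has bounded rank at $x$.
\end{prop}

\begin{proof}
Locally, $\E^{(m)}=\widehat\D^{(m)}\otimes L$ with $L$ perfect over $D_{m_0}$. Put $C_m=(\V_x\widehat\otimes_AD_m)\otimes L$. Its terms are complete and torsion free, and $H^j_{m,n}=H^j(C_m/p^n)$. The complex $C=\varinjlim C_{m,\Q}$ is a shift of the fibre.

Fix $i$ and $m$. Choose a finite-dimensional space $W$ of cocycles, at some level, which maps isomorphically onto $H^i(C)$. For large $m'$ consider the Banach space
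\[\{(z,w,y)\in Z^i(C_{m,\Q})\times W\times C^{i-1}_{m',\Q}:z=w+\dd y\text{ at level }m'\}.\]
The first projections of these spaces cover $Z^i(C_{m,\Q})$. By the theorems of Baire and Banach, one of these projections is surjective and open. So there are $m'$, $c$ and a finite module $W^\circ\subset W$ of integral cocycles such that, at level $m'$,
\[p^cZ^i(C_m)\subset W^\circ+\dd C^{i-1}_{m'}.\]

Now let $z\in C^j_m$ satisfy $\dd z=p^ny$. The cocycle $y$ has class zero in $H^{j+1}(C)$. By the case $i=j+1$, we have $p^cy=\dd y'$ with $y'\in C^j_{m'}$. Apply the case $i=j$ to the cocycle $p^cz-p^ny'$. We find $c'$ and $m''$, independent of $n$, such that the image of $p^{c+c'}H^j_{m,n}$ in $H^j_{m'',n}$ lies in the image of a fixed finite module.
\end{proof}

\subsection{Holonomic modules have bounded rank}

In this section $\X=\Spf A$ has coordinates $t_1,\dots,t_d$ which cut out a single $\V$-point $x$. For a $D_m$-module $N$, let $K_s(N)$ be the Koszul complex of $t_1^s,\dots,t_d^s$ on $N$, placed in degrees $0,\dots,d$.

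\begin{lemm}\label{kos}
Let $J=pD_m+\sum t_i^{p^{m+1}}D_m$, and let $N$ be a finite $D_m$-module without $p$-torsion. There is $c$ with the following property for all $n$ and $j$. If $z\in K_1^j(J^nN)$ and $\dd z\in p^nK_1^{j+1}(N)$, then the class of $p^cz$ in $H^j(K_1(N/p^n))$ is zero.
\end{lemm}

\begin{proof}
We use descending induction on $j$, for all $N$ at once. For $j=d$, note that $J^n\subset p^nD_m+\sum t_iD_m$.

For $j<d$, choose an exact sequence $0\to N_1\to L\to N\to0$ with $L$ finite free. It stays exact modulo $p^n$, and $H^j(K_1(L/p^n))=0$. So the connecting map $H^j(K_1(N/p^n))\to H^{j+1}(K_1(N_1/p^n))$ is injective. Lift $z$ to $\tilde z\in K_1^j(J^nL)$ and write $\dd\tilde z=y+p^nv$ with $y\in K_1^{j+1}(N_1)$. Then $y$ represents the image of $z$, and its components lie in $N_1\cap J^nL$. By \ref{rees}, those of $p^{c_1}y$ lie in $J^nN_1$ for a fixed $c_1$. Now apply the induction hypothesis to $N_1$.
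\end{proof}

\begin{lemm}\label{taylor}
For $a,b\in\{0,\dots,s-1\}^d$ there are morphisms of complexes $A_a:K_1(N)\to K_s(N)$ and $B_b:K_s(N)\to K_1(N)$ such that $B_bA_a$ is homotopic to $p^{2ds}\delta_{ab}$. The morphisms and the homotopies are given by matrices over $D_0$ independent of $N$.
\end{lemm}

\begin{proof}
Operators in different variables commute, so by taking tensor products we may assume $d=1$. In degrees $0$ and $1$ put
\[A_a^0=(-1)^{s-1}t^a\partial^{[s-1]},\quad A_a^1=t^a\sum_{i<s}(-t)^i\partial^{[i]},\quad B_b^0=\sum_{i\le b}\binom si t^{s-1-i}\partial^{[b-i]},\quad B_b^1=\partial^{[b]}.\]
Leibniz's formula gives $A^1_at=t^sA^0_a$ and $B^1_bt^s=tB^0_b$. For a polynomial $P$, Taylor's formula gives $A_a^1(P)\equiv t^aP(0)$ modulo $t^s$. Hence $B_b^1A_a^1-\delta_{ab}=th$ for some operator $h$, and then $B^0_bA^0_a-\delta_{ab}=ht$. It remains to multiply $A_a$ and $B_b$ by $p^s$, which puts all these operators in $D_0$.
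\end{proof}

\begin{prop}\label{hol}
A holonomic complex on any $\X$ has bounded rank at every point of $X$.
\end{prop}

\begin{proof}
Holonomicity is local and stable under base change. By \ref{formal}, we may therefore take a holonomic module $\E$ in the situation of this section, with $d\geq1$. Let $m$ be large, $N=E_m^\circ$ and $N'=E^\circ_{m+1}$, with transition map $\iota:N\to N'$. Then $H^{j-d}_{m,n}=H^j(K_1(N/p^n))$, and similarly for $N'$.

The elements $\zeta_i=p!\,\partial_i^{[p^{m+1}]}$ of $D_m$ are central modulo $p$ and lie in $pD_{m+1}$. Consider the two-sided ideals
\[I=(p,\ t_i^{p^{m+2}},\ \zeta_i)\subset D_m,\qquad J=(p,\ t_i^{p^{m+2}})\subset D_{m+1}.\]
We have $\iota(I^nN)\subset J^nN'$.

The ring $D_m/\pi$ is finite over its central subring $\mathcal C=(A/\pi)^{p^{m+2}}[\zeta_1,\dots,\zeta_d]$, and the same is true of the graded rings for the order filtration. So the dimension of $N/\pi$ over $\mathcal C$ equals that of its characteristic variety, which is at most $d$. Modulo $\pi$, the ideal $I$ is generated by a maximal ideal of $\mathcal C$. By the Hilbert--Samuel theorem,
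\[\mu(N/I^nN)=O(n^d).\]

Let $c$ be given by \ref{kos} for $N'$ and $J$. Put $Z=\{z\in K^j_s(N):\dd z\equiv0\bmod p^n\}$, and consider
\[Z\to\big(H^{j-d}_{m+1,n}\big)^{s^d},\qquad z\mapsto(p^cB_b\,\iota z)_b.\]
By \ref{kos} this map kills $Z\cap K_s^j(I^nN)$. So its image has $O(n^d)$ generators, uniformly in $s$. By \ref{taylor}, the image contains $(p^{c+2ds}\iota H^{j-d}_{m,n})^{s^d}$. Therefore
\[s^d\,\mu\big(p^{c+2ds}\iota H^{j-d}_{m,n}\big)=O(n^d).\]
Taking $s=\lfloor\theta n/3d\rfloor$ gives the result.
\end{proof}

\subsection{The criterion}

\begin{theo}\label{thmA}
Let $T$ be a divisor of $X$ and $\E\in D^{\rm b}_{\rm coh}(\D^\dagger_\X(\hd T)_\Q)$. Then $\E$ is holonomic if and only if it has bounded rank at every point of $X\setminus T$. If $k$ is uncountable, it suffices to require this at the closed points.
\end{theo}

\begin{proof}
A coherent $\D^\dagger_\X(\hd T)_\Q$-module which vanishes outside $T$ is zero \cite[4.3.12]{Be1}. So we may assume that $T$ is empty. Necessity is \ref{hol}. Suppose that $\E$ satisfies the condition and is not holonomic.

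\emph{Step 1: choice of a point.} Put $\HH^i=\HH^i(\E)$, and let $Z$ be the union of the supports of the $\HH^i/(\HH^i)^{\rm hol}$. Shrink $\X$ around a generic point of $Z$. We may then assume that $Z$ is irreducible of codimension $r$ and lifts to a closed immersion $u:\ZZ\to\X$ of smooth affine formal schemes with coordinates. We have $\HH^i/(\HH^i)^{\rm hol}=u_+\F^i$, and we may assume that each $\F^i$ is zero or has support $Z$. Let $i$ be the largest index with $\F^i\neq0$, and put $\F=\F^i$.

Apply generic freeness to the graded module of a good filtration on $F_m^\circ/\pi$. We get a dense open subset $Z_m\subset Z$ over which $F^\circ_m/\pi$ is a free $\OO$-module. Its rank is infinite. Otherwise $\F$ would be holonomic on $Z_m$, and $u_+\F$ would be holonomic on an open set meeting $Z$, contrary to $(u_+\F)^{\rm hol}=0$.

The intersection of the $Z_m$ contains the generic point of $Z$. If $k$ is uncountable, it also contains a closed point. In either case it contains a point $x$ at which $\E$ has bounded rank.

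\emph{Step 2: $\F$ has bounded rank at $x$ in degree $0$.} We use \ref{formal} and \ref{hol} repeatedly. As $\tau_{>i}\E$ is holonomic, $\tau_{\le i}\E$ has bounded rank. Since $\mathbb Lu^*u_+\F^{a}=\F^{a}[r]$, each $\HH^a$ has bounded rank in degrees $>-r$. So $\tau_{<i}\E$ has bounded rank in degrees $\ge i-r$. The triangle $\tau_{\le i}\E\to\HH^i[-i]\to(\tau_{<i}\E)[1]$ now shows that $\HH^i$ has bounded rank in degree $-r$. Hence so does $u_+\F$, which is the assertion.

\emph{Step 3: contradiction.} As $F_m^\circ$ has no $\pi$-torsion, $F_m^\circ/p^n$ is flat over $\OO_\ZZ/p^n$ on $Z_m$. So $H^0_{m,n}(\F)=\V_x/p^n\otimes F_m^\circ$ is free of infinite rank over $\V_x/p^n$. The limit $W_m=\varprojlim_nH^0_{m,n}(\F)$ is torsion free of infinite rank, and $W_m/p^n=H^0_{m,n}(\F)$.

The image of $F_{m_0}$ is dense in $F_m$. So the image of $W_{m_0}$ spans a dense subspace of $W_{m,\Q}$, and has infinite rank. For every $q$, this image therefore contains $p^cW$ for some $c$ and some direct summand $W\subset W_m$ of rank $q$. Then $p^{\lceil n/2\rceil}\operatorname{Im}(H^0_{m_0,n}\to H^0_{m,n})$ needs at least $q$ generators for large $n$. This holds for all $m$ and $q$, contradicting Step 2.
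\end{proof}

\begin{coro}\label{corA}
A complex $\E\in D^{\rm b}_{\rm coh}(\D^\dagger_\X(\hd T)_\Q)$ is holonomic in each of the following cases.
\begin{enumerate}
\item The field $k$ is uncountable, and $\E$ has finite-dimensional fibres at the closed points outside $T$.
\item For one extension $\V\to\V'$ whose residue extension has transcendence degree at least $\dim X$, the base change of $\E$ has finite-dimensional fibres at the closed points outside $T$.
\end{enumerate}
In particular, if $k$ is uncountable, overcoherence in $\X$ implies holonomicity.
\end{coro}

\begin{proof}
Combine \ref{finite} and \ref{thmA}. In case (2), every point of $X$ is the image of a closed point of the base change, and we use \ref{formal}(3). Finally, overcoherence in $\X$ implies that the fibres at the closed points outside $T$ are finite-dimensional \cite[3.2.5]{C4}.
\end{proof}

\begin{coro}\label{corB}
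\begin{enumerate}
\item If $\E$ is holonomic, $g:\X'\to\X$ is a morphism, and $g^!\E$ is coherent, then $g^!\E$ is holonomic.
\item A holonomic complex over $\D^\dagger_\X(\hd T)_\Q$ which is coherent over $\D^\dagger_{\X,\Q}$ is holonomic over $\D^\dagger_{\X,\Q}$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (1) follows from \ref{formal}(3) and \ref{thmA}. In (2), only the points $x\in T$ remain to be checked. By (S2), the complex is represented by complexes of $\widehat{\mathcal B}^{(m)}(T)$-modules. Let $f$ be a local equation of $T$. In the ring $\V_x/p^n\otimes\widehat{\mathcal B}^{(m)}(T)_x$, the element $p$ is a multiple of $i_x^*(f)^{p^{m+1}}$, hence of $p\pi$ for large $m$. It is therefore zero, and $p$ kills all the $H^j_{m,n}$.
\end{proof}

\section{Overcoherence does not imply holonomicity over a countable field}

From now on $k$ is finite or countable.

\subsection{Construction}

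\begin{vide}[The functions]\label{fun}
Let $\X=\Gm^5$ with coordinates $z_0,z_1,z_2,w_0,w_1$. The indices of the $z_i$ are read modulo $3$. Let $u:\Y\to\X$ be the subtorus $w_0=w_1$. The function $w_1/w_0$ identifies $\X$ with $\Y\times\Gm$.

Choose a finite totally ramified extension $K'/K$, with ring of integers $\V'$, which contains an element $\tau$ with $|\tau|^5=|p|^{1/(p-1)}$. Put $\eps=|\tau|$, so that $|p|\le\eps^5$. Let $R=\OO(\X_{K'})$. We write $|\cdot|$ for the Gauss norm on functions, forms and vector fields.

Since $k$ is countable, we can choose $f_0=1,f_1,f_2,\ldots$ in $\V[z_0^{\pm1},z_1^{\pm1},z_2^{\pm1},w_0^{\pm1}]$ whose reductions enumerate the nonzero functions on $Y$. Put $q_0=p^{10}$ and $q_{n+1}=p^{q_n^2}$. For $n\ge0$, define $F_n$, $w_{n+2}$ and $S_n$ in $R$ by
\begin{equation}\label{rec}
F_n=(f_nF_0\cdots F_{n-1})^{q_{n+2}},\qquad w_n=F_nw_{n+1}+\tau^3w_{n+2},\qquad S_n=\tau^6w_{n+2}\,z_n^{q_n}.
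\end{equation}
We have $F_0=1$ and $|w_n|\le p^n$.

The idea is as follows. A solution of our system will behave like $\exp(\sum S_n)$ along a foliation on which the $w_n$ are nearly constant for large $n$. Convergence will then bound all the $w_n$, and by \eqref{rec} this is impossible near the zeros of the $f_n$.
\end{vide}

\begin{vide}[The vector fields]
Put
\[\bw_n=\begin{pmatrix}w_n\\w_{n+1}\end{pmatrix},\qquad B_n=\begin{pmatrix}F_n&\tau^3\\1&0\end{pmatrix},\qquad G_n=B_0\cdots B_{n-1},\qquad\alpha_n=G_n\,\dd\bw_n.\]
Then $\bw_n=B_n\bw_{n+1}$ and $\bw_0=G_n\bw_n$. Also $|G_n|\le1$, and $\det G_n$ is a nonzero constant. The difference $\alpha_n-\alpha_{n+1}=G_n(\dd B_n)\bw_{n+1}$ has norm at most $p^{n+1}/q_{n+2}<1$. So the pairs of $1$-forms $\alpha_n$ are integral, reduce to $\dd\bw_0$, and converge to a pair $\alpha$. Together with the $\dd z_i/z_i$, each of these pairs forms a basis of the integral $1$-forms.

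Let $\xi_{i,n}$ be the vector field which kills $\alpha_n$ and satisfies $\xi_{i,n}(z_j)=\delta_{ij}z_j$. Define $\xi_i$ in the same way from $\alpha$. The $\xi_{i,n}$ kill $w_n$ and $w_{n+1}$. For fixed $n$ they commute, because their brackets kill $\bw_n$ and the $z_j$. Hence the $\xi_i$ commute, and
\begin{equation}\label{small}
|\xi_i-\xi_{i,n}|\le p^{n+1}/q_{n+2},\qquad|\xi_i(w_j)|\le p^{2n+1}/q_{n+2}\quad(j\ge n).
\end{equation}
\end{vide}

\begin{vide}[The module]\label{module}
By \eqref{small}, the series $c_i=\sum_n\xi_i(S_n)$ converges in $R$, and $|c_i|\le1$. The three operators $\nabla_i=\xi_i+c_i$ commute. Write ${}^tP$ for the transpose of an operator $P$ in our coordinates, and put
\[\M=\D^\dagger_{\X_{\V'},\Q}\Big/\sum_{i=0}^2\D^\dagger_{\X_{\V'},\Q}\,{}^t\nabla_i.\]
By restriction of scalars, $\M$ is a coherent $\D^\dagger_{\X,\Q}$-module. Let $M_m$ be the corresponding quotient of $D_{m,\Q}\otimes_KK'$, with its quotient norm $\|\cdot\|$, and let $e$ be the class of $1$. Define $\M^-$ in the same way from the functions $-S_n$. Everything proved below for $\M$ holds for $\M^-$, with the same proof.
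\end{vide}

\begin{lemm}\label{dual}
We have $\DD\M\simeq\M^-[2]$.
\end{lemm}

\begin{proof}
The ${}^t\nabla_i$ commute, and the reductions of their symbols form a regular sequence. So their Koszul complex is a resolution on the special fibre at level $0$. By completeness and flatness, it gives a free resolution of $\M$ of length $3$. Since $\dim X=5$, the complex $\DD\M[-2]$ is the quotient of $\D^\dagger_{\X_{\V'},\Q}$ by the left ideal generated by the $\nabla_i$. Here the trace identifies the duals over $K$ and over $K'$.

The wedge product of the $\dd z_i/z_i$ and the two components of $\alpha_n$ is invariant under the $\xi_{i,n}$, because $\det G_n$ is constant. In the limit we get a volume form $v\,\dd z_0\,\dd z_1\,\dd z_2\,\dd w_0\,\dd w_1$, with $v$ a unit, which is invariant under the $\xi_i$. Hence ${}^t(\xi_i-c_i)=-v\nabla_iv^{-1}$, and the lemma follows.
\end{proof}

\subsection{Leaves and nonvanishing}

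Points are now rigid points of $\X_{K'}$, and radii belong to $|\overline K{}^\times|$.

\begin{lemm}\label{leaf}
Let $x$ be a point and let $\eta<1$. Suppose that
\[\max\big(|p|,\eta^{q_{j+2}-1}\big)\,|w_{j+1}(x)|<1\qquad\text{for all }j<n.\]
Then there is an analytic map $\gamma$ from the polydisc $|t_0|,|t_1|,|t_2|\le\eta$ to the closed polydisc of radius $\eta$ around $x$ such that $\gamma(0)=x$, $\gamma^*z_i=z_i(x)(1+t_i)$, and $\gamma^*\bw_n$ is constant. It satisfies $\gamma^*\circ\xi_{i,n}=(1+t_i)\partial_{t_i}\circ\gamma^*$.
\end{lemm}

\begin{proof}
For $y$ in the polydisc around $x$, put $\Psi(y)=G_n(y)\bw_n(x)$. We have to solve $\bw_0(y)=\Psi(y)$ with the $z_i(y)$ prescribed. By telescoping,
\[\Psi(y)-\bw_0(x)=\sum_{j<n}G_j(y)\big(B_j(y)-B_j(x)\big)\bw_{j+1}(x).\]
The function $F_j$ is the $q_{j+2}$-th power of an integral function, so $|F_j(y)-F_j(x)|\le\max(|p|\eta,\eta^{q_{j+2}})$. The hypothesis gives $|\Psi(y)-\bw_0(x)|\le\theta\eta$ for a fixed $\theta<1$. By Cauchy's inequalities, $\Psi$ is $\theta$-Lipschitz. The fixed point theorem, in the Banach algebra of the polydisc $|t_i|\le\eta$, gives $\gamma$. The last assertion holds because $\gamma^*\alpha_n=0$.
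\end{proof}

\begin{prop}\label{nonzero}
The module $\M$ is nonzero.
\end{prop}

\begin{proof}
Otherwise $M_m=0$ for some $m$. By transposition, the $\nabla_i$ then generate the unit right ideal of the Banach ring $D_{m,\Q}\otimes_KK'$. They are the limits of the operators $\nabla_{i,n}=\xi_{i,n}+\xi_{i,n}(\Sigma_n)$, where $\Sigma_n=\sum_{j<n}S_j$. So for some $n\geq1$ there is a relation $\sum\nabla_{i,n}Q_i=1$ in this ring.

There is a point $x$ with $|w_j(x)|\le1$ for all $j\le n+1$. To find one, choose values of $z_0,z_1,z_2,w_0$ at which $F_0,\dots,F_{n-1}$ are units. Solve the linear recursion \eqref{rec} backwards from $(w_n,w_{n+1})=(1,0)$. The terms of index at most $n$ are units. Rescale them by a unit so that the term of index $0$ is the chosen value of $w_0$.

For this point, \ref{leaf} applies with any $\eta<1$. Take $\eta=\rho_m$. As in \ref{tubes}, the ring $D_m$ acts on the functions on the affinoid
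\[|z_i-z_i(x)|=\eta\ \ (i=0,1,2),\qquad|w_j-w_j(x)|\le\eta\ \ (j=0,1).\]
So the function $b=\prod_i(z_i/z_i(x)-1)^{-1}$ can be written $\sum\nabla_{i,n}(b_i)$. By \eqref{rec} we have $|\gamma^*w_j|\le1$ for $j\le n+1$, hence $|\gamma^*\Sigma_n|\le\eps^6<|p|^{1/(p-1)}$. Thus $E=\exp(\gamma^*\Sigma_n)$ converges on $|t_i|\le\eta$. On $|t_0|=|t_1|=|t_2|=\eta$ we obtain
\[\frac{E}{t_0t_1t_2}=\sum_i(1+t_i)\,\partial_{t_i}(E\,\gamma^*b_i).\]
Divide by $\prod(1+t_i)$ and take the coefficient of $(t_0t_1t_2)^{-1}$. The left side gives $E(0)\ne0$ and the right side gives $0$.
\end{proof}

\subsection{The main estimate}

\begin{vide}\label{Un}
Consider the Weierstrass domains $U_n=\{|w_n|\le\eps^{-2},\ |w_{n+1}|\le\eps^{-2}\}$ of $\X_{K'}$. By \eqref{rec}, we have $|w_j|\le\eps^{-2}$ on $U_n$ for all $j\le n+1$. So $U_0=\X_{K'}$ and $U_{n+1}=U_n\cap\{|w_{n+2}|\le\eps^{-2}\}$.

On $U_n$ we have $|w_0|=1$, and $|\tau^3w_{j+2}|<1$ for $j<n$. By induction, $|w_j|=|F_0\cdots F_{j-1}|^{-1}$ for $j\le n$. For $n\ge1$ this gives $|F_{n-1}|\ge\eps^2$. By the definition of $F_{n-1}$, at every point of $U_n$ we get
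\begin{equation}\label{near1}
|f_j|\ge\eps^{2/q_{n+1}},\qquad|w_j|\le\eps^{-2/q_{n+1}}\qquad(j<n).
\end{equation}
\end{vide}

\begin{prop}\label{main}
If $p^m\ge p^3q_n$, then the map $R\to M_m$, $a\mapsto ae$, is continuous for the supremum norm on $U_{n+1}$.
\end{prop}

\begin{proof}
Continuity for $U_0$ is clear. By induction we may assume continuity for $U=U_n$. Put
\[q=q_n,\quad\nu=p^3,\quad\kappa=\nu q,\quad\eta=\eps^{1/(2\kappa)},\quad z=z_n,\quad h=\tau^2w_{n+2}.\]
For $i\equiv n\bmod3$, put $\xi=\xi_i$, $\xi'=\xi_{i,n}$ and $\nabla=\nabla_i$.

We have $|h|_U\le\eps^{-3}$. Let $\beta_r$ be the least constant such that $\|ah^je\|\le\beta_r|a|_U$ for all $a\in R$ and $j\le r$. Then
\[\beta_r\le\beta_{r+1}\le\eps^{-3}\beta_r.\]
It suffices to show that the $\beta_r$ are bounded. For then $a\mapsto ae$ extends continuously to $\OO(U)\langle H\rangle/(H-h)=\OO(U_{n+1})$, and the Banach norm of this reduced affinoid algebra is equivalent to its supremum norm.

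\emph{Step 1: the flow of $\xi'$.} By \eqref{near1} and the inequality $q_{n+1}>4\kappa+1$, Lemma \ref{leaf} applies with our $\eta$ at every point $x\in U$. The image of $\gamma$ lies in $U$. Restrict $\gamma$ to the axis $t=t_i$. Then $\gamma^*a$ is the value at $x$ of the series $\sigma(a)=\sum_j\binom{\xi'}j(a)\,t^j$. Consequently
\begin{equation}\label{flow}
\Big|\binom{\xi'}j(a)\Big|_U\le\eta^{-j}|a|_U.
\end{equation}
By Taylor's formula, the coefficient of $\partial^{[\alpha]}$ in $\binom{\xi'}j$, evaluated at $x$, is the coefficient of $t^j$ in $(\gamma-x)^\alpha$. So it has norm at most $\eta^{-j}$ on $U$.

\emph{Step 2: an upper bound.} Put $\delta=p^{2n+1}/q_{n+2}$. Then $|\xi-\xi'|\le\delta$ and $p^{(n+2)\kappa}\delta\le1$. Hence $\binom{-\xi}\kappa-\binom{-\xi'}\kappa$ has integral coefficients. Moreover $\binom{-\xi'}\kappa$ is an integer combination of the $\binom{\xi'}j$ with $j\le\kappa$. By Step 1,
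\[\binom{-\xi}\kappa=\sum_{|\alpha|\le\kappa}v_\alpha\partial^{[\alpha]},\qquad|v_\alpha|_U\le\eta^{-\kappa}=\eps^{-1/2}.\]
The relation ${}^t\nabla e=0$ gives ${}^t\xi\cdot ae=-\nabla(a)e$ for all $a\in R$. Therefore
\[\binom\nabla\kappa(a)\,e=\sum_{|\alpha|\le\kappa}(-1)^{|\alpha|}\partial^{[\alpha]}\cdot v_\alpha ae.\]
These $\partial^{[\alpha]}$ lie in $D_m$, since $\kappa\le p^m$. So for all $l\geq0$,
\begin{equation}\label{upper}
\Big\|\binom\nabla\kappa(ah^l)\,e\Big\|\le\eps^{-1/2}\beta_l|a|_U.
\end{equation}

\emph{Step 3: a simpler operator.} Let $\Sigma=\sum_{j\le n-3}S_j$. By \eqref{near1}, $|\Sigma|_U<\eps^5$. The field $\xi$ kills $z_{n-1}$ and $z_{n-2}$. So \eqref{small} gives
\[c_i=\xi'(\Sigma)+\tau^4qz^qh+c',\qquad|c'|\le\delta,\qquad|\xi(h)|\le\delta.\]
Give the polynomial ring $R[H]$ the seminorm $\|\sum a_rH^r\|=\max\beta_r|a_r|_U$. The map $\sum a_rH^r\mapsto\sum a_rh^re$ has norm at most $1$. Let $\xi$ and $\xi'$ act on the coefficients, and put
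\[\Theta'=\xi'+\xi'(\Sigma)+\tau^4qz^qH,\qquad\Theta=\Theta'+(\xi-\xi')+\xi(h)\partial_H+c'.\]
Under $H\mapsto h$, the operator $\Theta$ induces $\nabla$.

The domain $U$ contains the polydisc of radius $p^{-n-1}$ around each of its points. So the coordinate derivations have norm at most $p^{n+1}$ for $|\cdot|_U$. Also $\|\partial_H\|\le1$, and multiplication by $H$ has norm at most $\eps^{-3}$. Thus $\Theta$ and $\Theta'$ have norm at most $p^{n+1}$, and $\|\Theta-\Theta'\|\le p^{n+1}\delta$. It follows that
\begin{equation}\label{error}
\Big\|\binom\Theta\kappa-\binom{\Theta'}\kappa\Big\|\le p^{(n+2)\kappa}\delta\le1.
\end{equation}

\emph{Step 4: the dominant term.} We have $\Theta'=\xi'+\xi'(\Sigma+\tau^4z^qH)$. With $s=(1+t)^q-1$, this gives the identity of formal series
\[\sum_j\binom{\Theta'}j(aH^l)\,t^j=\exp(\tau^4z^qHs)\,\exp(\sigma(\Sigma)-\Sigma)\,\sigma(a)\,H^l.\]
Indeed both sides, viewed as operators $Y(t)$ applied to $aH^l$, satisfy $(1+t)Y'=Y\Theta'$ and $Y(0)=1$. Hence
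\[\binom{\Theta'}\kappa(aH^l)=\sum_{r=0}^\kappa\frac{(\tau^4z^q)^r}{r!}\,b_rH^{l+r},\]
where $b_r$ is the coefficient of $t^\kappa$ in $s^r\exp(\sigma(\Sigma)-\Sigma)\sigma(a)$.

By \eqref{flow} and $|\Sigma|_U<\eps^5$, the coefficient of $t^j$ in $\exp(\sigma(\Sigma)-\Sigma)\sigma(a)$ has norm at most $\eta^{-j}|a|_U$. The constant coefficient is $a$. Put $C=\eps^{-1/2}|a|_U$. Since $s\equiv t^q$ modulo $p$, we get
\[|b_r|_U\le C\ \ (r<\nu),\qquad|b_\nu-a|_U\le|p|C,\qquad|b_r|_U\le|p|^{r-\nu}C\ \ (r>\nu).\]

Put $\lambda_r=|\tau^{4r}/r!|$. For $r\ge1$ we have $\lambda_r\le\eps^{5-r}$, with equality for $r=\nu$. Since $\nu\ge8$, this gives $\lambda_r\le\eps\lambda_\nu$ for $0\le r<\nu$, and in particular $1\le\eps\lambda_\nu$. For $r>\nu$ it gives
\[\lambda_r\,|p|^{r-\nu}\beta_{l+r}\le\lambda_\nu\,\eps^{(-1+5-3)(r-\nu)}\beta_{l+\nu}\le\eps\lambda_\nu\beta_{l+\nu}.\]
So $\binom{\Theta'}\kappa(aH^l)$ differs from $\tau^{4\nu}z^\kappa aH^{l+\nu}/\nu!$ by an element of seminorm at most $\eps\lambda_\nu\beta_{l+\nu}C$. Combining this with \eqref{upper} and \eqref{error}, and dividing by $\lambda_\nu$, we obtain
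\[\|ah^{l+\nu}e\|\le\eps^{1/2}\beta_{l+\nu}|a|_U.\]
Thus $\beta_{l+\nu}\le\max(\beta_{l+\nu-1},\eps^{1/2}\beta_{l+\nu})$. Hence $\beta_{l+\nu}=\beta_{l+\nu-1}$ for all $l\geq0$.
\end{proof}

\begin{coro}\label{vc}
The module $\M$ is supported on $Y$ and is very clean along every $f_j$.
\end{coro}

\begin{proof}
On $U_1$ we have $|w_0-w_1|=|\tau^3w_2|\le\eps$. So $(w_0-w_1)^re\to0$ in $M_m$ for large $m$, and $e$ vanishes on the open set where $w_0-w_1$ is a unit.

Fix $j$ and $c$. For large $m$, choose $n$ with $p^3q_n\le p^m<p^3q_{n+1}$. By \ref{main}, the map $a\mapsto ae$ extends to a continuous $R$-linear map $\varphi:\OO(U_{n+1})\to M_m$. Put $y=f_j^{p^{m+c+1}}/p$. By \eqref{near1}, for $m$ large,
\[|y^{-1}|_{U_{n+1}}\le|p|\,\eps^{-2p^{c+4}q_{n+1}/q_{n+2}}<1.\]
So $e=y^r\varphi(y^{-r})$ with $\varphi(y^{-r})\to0$. Hence $M_m$ is $(m+c)$-clean.
\end{proof}

\subsection{Overcoherence and overholonomicity}

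\begin{theo}\label{thmB}
The complex $\N=u^!\M$ is a nonzero coherent $\D^\dagger_{\Y,\Q}$-module on $\Y=\Gm^4$, with the following properties.
\begin{enumerate}
\item $\DD\N$ is concentrated in degree $-2$. In particular $\N$ is not holonomic.
\item $\RG_Z\N=0$ for every closed subset $Z\ne Y$. In particular $\N$ is overcoherent in $\Y$, and its fibres at the closed points are zero.
\item $\N$ is overcoherent, and even overholonomic.
\end{enumerate}
\end{theo}

By \ref{vc} and (S1), $\N$ is a coherent module and $\M=u_+\N$. It is nonzero by \ref{nonzero}, and (1) follows from \ref{dual} and (S4). Every closed subset $Z\ne Y$ lies in the zero set of some $f_j$, so (2) follows from \ref{vc} and \ref{clean}. This already shows that the base change cannot be omitted from \cite[3.3.5]{C4}. The rest of this section proves (3).

\begin{vide}\label{good}
Recall that $0$-overholonomic means overcoherent. A complex $\E$ is $(r+1)$-overholonomic if it is $r$-overholonomic and so is $\DD(\hd T)\varphi^!\E$, for every smooth morphism $\varphi$ and every divisor $T$ of its source. Overholonomic means $r$-overholonomic for all $r$. For $r\geq0$, the property of being $r$-overholonomic is local. It is stable under cones, direct factors, local cohomology, extraordinary inverse images and proper direct images \cite[\S3]{C2}. We let $(-1)$-overholonomic mean coherent.

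Fix $r\ge-1$. Call an object of $\LD$ \emph{good} if it is coherent and its dual is $r$-overholonomic. By (S1) and (S4), goodness is local. It is stable under cones, direct factors, proper direct images, smooth and Frobenius inverse images, and the Berthelot--Kashiwara equivalence.
\end{vide}

\begin{lemm}\label{smooth}
Let $\E$ be a good module on $\X$ which is very clean along a function $f$. Let $h:\ZZ\to\X$ be a morphism such that $h^*f$ defines a divisor, outside which $h$ is smooth. Then $h^!\E$ is good.
\end{lemm}

\begin{proof}
We may assume that $\ZZ$ is affine with coordinates $t=(t_1,\dots,t_e)$. Put $d=\dim X$ and let $J$ be the Jacobian matrix of $h$. There are an integer $a$ and an $e\times d$ matrix $B$ over $\OO(\ZZ)$ with $JB\equiv f^a\,\mathrm{Id}$ modulo $\pi$. Choose a multiple $N>ad$ of $p$, and define
\[g:\ZZ\times\Af^d\to\X\times\Af^e,\qquad g(\zeta,s)=\big(h(\zeta),\ t(\zeta)+f(h(\zeta))^NB(\zeta)s\big).\]
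Modulo $\pi$, its Jacobian determinant has the form
\[\det\begin{pmatrix}J&0\\ \mathrm{Id}+f^NC&f^NB\end{pmatrix}=\pm f^{(N+a)d}(1+fv).\]
Write $\mathrm{pr}$ for the projections onto the first factors. Then $\mathrm{pr}^!h^!\E=g^!\mathrm{pr}^!\E$. This complex is good where $1+fv$ is invertible, by \ref{etale}. It is good where $f$ is invertible, because $h$ is smooth there. So it is good on $\ZZ\times\Af^d$.

By locality, the inverse image of $h^!\E$ on $\ZZ\times\Pj^d$ is good. By the projection formula, a shift of $h^!\E$ is a direct factor of its direct image on $\ZZ$.
\end{proof}

Let $\Phi$ be the endomorphism of $\X$, or of $\Y$, which raises all coordinates to the $p$-th power. It lifts the relative Frobenius.

\begin{lemm}\label{alt}
Let $Z$ be an integral variety and $Z\to Y$ a projective surjective morphism. There is a projective alteration $Z'\to Z$, with $Z'$ smooth over $k$, such that $Z'\to Y$ factors as $\Phi^s\circ h$, where $h:Z'\to Y$ is smooth over a dense open subset of $Y$.
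\end{lemm}

\begin{proof}
By Gabber's theorem \cite[Theorem 3.5]{IT}, there are projective alterations $Z_1\to Z$ and $Y_1\to Y$ with regular sources, and a compatible morphism $Z_1\to Y_1$ which is log smooth for suitable strict normal crossings divisors.

For large $s$, the compositum of $k(Y_1)$ and $k(Y)^{1/p^s}$ is separable over $k(Y)^{1/p^s}$. Normalise $Y_1$ in this compositum. By \cite[4.1]{dJ}, the result has a smooth, projective, generically \'etale alteration $Y_2$ on which the inverse image of the boundary has strict normal crossings. The map $Y_2\to Y$ is a generically \'etale morphism followed by $\Phi^s$.

The saturated base change of $Z_1$ to $Y_2$ is log smooth over $Y_2$, hence log regular. So it has a regular log blow-up \cite{Ni}. Let $Z'$ be a component of this blow-up which dominates $Z$. Its generic fibre over $Y_2$ is log smooth over a field with trivial log structure. The characteristic monoids of this fibre are free, because $Z'$ is regular and log regular. The fibre is therefore smooth.
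\end{proof}

\begin{proof}[Proof of \ref{thmB}(3)]
We show by induction on $r\geq-1$ that $\M$ and $\M^-$ are $r$-overholonomic. Assume this for $r$. By \ref{dual}, $\M$ is good. It suffices to prove that $\RG_Z\varphi^!\N$ is good for every smooth $\varphi:\PP\to\Y$ and every closed $Z\subset P$. For then $\N$ and $\M=u_+\N$ are $(r+1)$-overholonomic, and the same argument applies to $\M^-$.

Locally, $\PP$ is closed in some $\Y\times\Af^n$. So we may assume that $\PP$ is the product of $\Y$ and some projective spaces. We use induction on $\dim Z$, for all such $\PP$ at once. By the Mayer--Vietoris triangles, we may assume that $Z$ is integral. If $Z$ does not dominate $Y$, then $\RG_Z\varphi^!\N=0$ by (2). Otherwise take $Z'$, $h$ and $s$ as in \ref{alt}. Embed $Z'$ in the special fibre of $\PP'=\PP\times\Pj^n$, and let $\psi:\PP'\to\PP$ be the projection.

\emph{Step 1: $\RG_{Z'}\psi^!\varphi^!\N$ is good.} Locally on $\PP'$, lift $Z'$ to a smooth affine closed formal subscheme $\ZZ'$, and lift $h$ to $\ZZ'\to\Y$. By (S1), we must show that $h^!\Phi^{s!}\N$ is good.

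The module $\Phi^{s!}\M$ is good, and it is very clean along every $\Phi^{s*}f_j$. For a suitable $j$, the morphism $h\times\mathrm{id}:\ZZ'\times\Gm\to\X$ is smooth outside the zeros of $\Phi^{s*}f_j$. By \ref{smooth}, the complex $(h\times\mathrm{id})^!\Phi^{s!}\M$ is good. It is supported on $Z'\times\{1\}$, and its extraordinary inverse image on $\ZZ'\times\{1\}$ is $h^!\Phi^{s!}\N$. This proves the assertion.

\emph{Step 2: descent.} Choose a smooth dense open subset $V\subset Z$ whose inverse image $V'\subset Z'$ maps to $V$ by a universal homeomorphism followed by a finite \'etale cover. Then $\RG_V\OO_{\PP,\Q}$ is a direct factor of $\psi_+\RG_{V'}\psi^!\OO_{\PP,\Q}$. This follows from the trace for finite \'etale covers, and from the fact that direct and extraordinary inverse image by a universal homeomorphism are inverse equivalences \cite[\S1.3, especially 1.3.12]{AC}. That reference assumes a lifting of Frobenius to the base ring. We apply it to these constant coefficients over $W(k)$, where $\PP$ and $\PP'$ are defined, and then extend scalars.

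By the projection formula, $\RG_V\varphi^!\N$ is a direct factor of $\psi_+\RG_{V'}\psi^!\varphi^!\N$. The latter is good, by Step 1 and the induction hypothesis for $Z'\setminus V'$. The induction hypothesis for $Z\setminus V$ now shows that $\RG_Z\varphi^!\N$ is good.
\end{proof}

\begin{coro}
The following conditions on $\V$ are equivalent, where $\X$ ranges over all smooth formal $\V$-schemes.
\begin{enumerate}
\item The residue field of $\V$ is uncountable.
\item Every $\D^\dagger_{\X,\Q}$-module which is overcoherent in $\X$ is holonomic.
\item Every overcoherent $\D^\dagger_{\X,\Q}$-module is holonomic.
\item Every overholonomic $\D^\dagger_{\X,\Q}$-module is holonomic.
\end{enumerate}
\end{coro}

\begin{proof}
Corollary \ref{corA} gives $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial, and Theorem \ref{thmB} gives $(4)\Rightarrow(1)$.
\end{proof}

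\end{document}
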